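\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\setlist[enumerate]{label=\normalfont(\roman*)}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\frX}{\mathfrak X}
\newcommand{\frW}{\mathfrak W}
\newcommand{\frD}{\mathfrak D}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Nef}{Nef}

\begin{document}

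\title{The Doran-Harder-Thompson conjecture via the period map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Doran-Harder-Thompson conjecture predicts that mirror symmetry exchanges fibrations of a Calabi-Yau manifold with non-maximal degenerations of its mirror, and that the fibre is mirror to the smallest stratum of the degeneration. We prove both directions of this correspondence for every pair satisfying Hodge-theoretic mirror symmetry, in every dimension and for bases of every dimension. No toric structure is used. The degenerations are allowed the singularities of the minimal model program. We also prove that a bounded family of Calabi-Yau threefolds is integrally mirror to only finitely many deformation types. Yau's finiteness conjecture follows for the integral mirror pairs of threefolds to which the correspondence applies.
\end{abstract}

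There are two basic ways to find a smaller Calabi-Yau variety in a Calabi-Yau manifold. One is to fibre it and take a general fibre. The other is to break it into pieces and take their deepest intersection. Doran, Harder and Thompson proposed in~\cite{DHT} that mirror symmetry exchanges the two. Their starting point was a Tyurin degeneration, in which the manifold breaks into two quasi-Fano varieties meeting along an anticanonical divisor $D$. They predicted that the mirror is fibred over $\PP^1$ by mirrors of $D$.

We work over $\CC$. A \emph{Calabi-Yau variety} is a normal projective variety with canonical singularities and trivial canonical class. It is \emph{strict} if $H^i(\cO)=0$ for $0<i<\dim$. A \emph{degeneration} is a projective family of Calabi-Yau manifolds over a punctured disc $\Delta^*$ which is meromorphic at the origin. After a base change it has a minimal model $\frX\to\Delta$, with $\frX_0$ reduced, $(\frX,\frX_0)$ dlt and $K_{\frX}\sim0$~\cite{Fujino}. The smallest strata of $\frX_0$ are mutually birational Calabi-Yau varieties~\cite[Chapter 4]{Kollar}.

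\begin{dfn}
A degeneration has \emph{type $k$} if the smallest strata of $\frX_0$ have codimension $k$ in $\frX_0$. We call any one of them the \emph{minimal stratum}.
\end{dfn}

Tyurin degenerations have type $1$, and the $k$-Tyurin degenerations of~\cite{BD} have type $k$. Maximal degenerations of $n$-folds have type $n$. The conjecture now takes the following form.

\begin{conjecture}[``Degenerations and Fibrations'']\label{conj}
Let $X$ and $Y$ be mirror Calabi-Yau $n$-folds, and let $0<k<n$. Fibrations of $Y$ over a $k$-dimensional base correspond to type $k$ degenerations of $X$ adjacent to the large complex structure limit. The minimal stratum is mirror to the general fibre.
\end{conjecture}

The previous results start from a particular construction of the mirror. Toric hypersurfaces and complete intersections were studied through nef partitions in~\cite{DHT,DKY}, and elliptic curves and certain abelian surfaces in~\cite{Kanazawa}. Barrott and Doran~\cite{BD} obtained the fibration from the degeneration for Gross-Siebert mirrors, assuming a compatible simple toric degeneration. They left open both the converse and the identification of the fibres without a toric degeneration.

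We start instead from the property that any mirror construction is meant to have: the periods of $X$ compute the quantum cohomology of $Y$. This is Hodge-theoretic mirror symmetry in the sense of~\cite{Morrison}. Definition~\ref{mirror} gives the weak form of it that we need. We use the same definition for the conclusion about the fibres.

\begin{thm}[Theorems~\ref{FibToDeg} and~\ref{DegToFib}]
Conjecture~\ref{conj} holds for every Hodge-theoretic mirror pair.
\end{thm}

When $k=1$ the degeneration has a model with two uniruled components meeting along an anticanonical Calabi-Yau divisor (Theorem~\ref{Tyurin}). A fibration over a curve thus produces a possibly singular Tyurin degeneration of the mirror.

The proof has three steps. First, the quantum connection is a variation of Hodge structure far out in every ample direction, and its period map cannot leave the algebraic period image of $X$. Every rational nef class is therefore realised by an actual degeneration. Second, the top weight quotient of the limit is computed by the quantum cohomology of the fibre. Third, a residue identifies its transcendental part with that of the minimal stratum.

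The comparison of monodromy with the numerical dimension of a nef class is not new. It appears as evidence for the conjecture in~\cite{DHT}, and underlies~\cite{CGV,LLW} and the mirror Clemens-Schmid sequence of~\cite{DT}. The residue calculation is known from~\cite{KLSV,BFMT}, and we include a proof of the form we use.

Tyurin's interest in these degenerations came from classification~\cite{Tyurin}, and the correspondence has a consequence of this kind. Fibred Calabi-Yau threefolds are bounded by~\cite{EFGMS}. We show that boundedness passes through the mirror.

\begin{thm}[Theorem~\ref{Transfer} and Corollary~\ref{Finite}]
The strict Calabi-Yau threefolds having an integral mirror in a given bounded family form finitely many deformation types. In particular, up to deformation there are only finitely many two-sided integral mirror pairs of threefolds in which one member is fibred, or has a degeneration of type $1$ or $2$ adjacent to the large complex structure limit.
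\end{thm}

The idea of comparing the K\"ahler cone with the finitely many boundary points of an algebraic compactification of the mirror moduli space is Morrison's~\cite{Morrison}. We use it to produce an ample class of bounded degree.

\subsubsection*{Comments on restrictions}

There are four restrictions. First, Hodge-theoretic mirror symmetry is a hypothesis. It is known in many cases (Example~\ref{classical}), but we do not verify it for intrinsic mirrors. We were also unable to remove it from the finiteness statement for type $2$ degenerations.

Second, the degenerations we produce are dlt or log canonical. We do not claim that the total space or the components can be made smooth.

Third, we do not treat the other part of the conjecture in~\cite{DHT}, which identifies the two halves of a fibration over $\PP^1$ with Landau-Ginzburg models.

Fourth, turning a nef class into a morphism uses the recent preprint~\cite{Abundance}. Only Theorem~\ref{DegToFib} and the case of degenerations in Corollary~\ref{Finite} depend on it.

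\section{From the large complex structure limit outwards}

Suppose that the top nonzero step in the Hodge filtration of a polarizable rational Hodge structure is a line. The \emph{transcendental part} is the smallest rational Hodge substructure containing that line. It is simple, and its endomorphisms form a number field, since they act faithfully on the line. For a Calabi-Yau variety $X$ of dimension $n$ we write $T(X)$ for the transcendental part of $H^n$ of a resolution. This is a birational invariant. In a variation of Hodge structure the transcendental parts at very general points form a subvariation, which is a direct summand.

Let $Y$ be a Calabi-Yau manifold of dimension $n$. Fix a lattice $\Lambda$ of divisor classes, of rank $r$, which contains an ample class. The reader may take it to be the whole N\'eron-Severi lattice. A \emph{framing} is a list $T_1,\dots,T_r\in\Lambda$ of linearly independent nef classes. Every class in the interior of the cone they span is ample. We put
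\[
t=\sum t_jT_j\in\Lambda_\CC,\qquad q_j=e^{2\pi i t_j},\qquad q^\beta=e^{2\pi i\,t\cdot\beta},
\]
and we identify curve classes $\beta$ that have the same degrees on $\Lambda$.

Let $H=H(Y)=\bigoplus_p H^{p,p}(Y)$, graded by $p$. For $T\in\Lambda$ the small quantum product $T*$ is a power series in the $q^\beta$ with constant term $T\cup$. It raises the grading by one, because $c_1(Y)=0$. The quantum connection is $d+2\pi i\sum(T_j*)\,dt_j$, and its Hodge filtration is $\cF_0^p=\bigoplus_{l\le n-p}H^{l,l}$. There is a unique series $R(q)=1+\sum_{\beta\neq0}R_\beta q^\beta$, summed over effective classes, satisfying
\begin{equation}\label{R}
\tfrac1{2\pi i}\,\partial_TR+(T\cup)R=R\,(T*)\qquad(T\in\Lambda).
\end{equation}
It is found by induction on the degree of $\beta$, and each $R_\beta$ strictly raises the grading. The map $e^{2\pi i t}R(q)$ trivialises the connection. In this trivialisation the Hodge filtration and the monodromy logarithms are
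\begin{equation}\label{period}
\cF(t)=e^{2\pi i t}R(q)\cF_0,\qquad N_T=2\pi i\,T\cup .
\end{equation}
By hard Lefschetz, the weight filtration $W$ of $N_T$ is the same for all ample $T$. It is the filtration by degree, and it is opposite to $\cF_0$.

A \emph{summand} is a subspace $V\subset H$ which contains $1$ and is the image of a graded projector commuting with all $T*$. It is \emph{convergent} if the $T*$ converge on $V$ for $q$ in some polydisc $\Delta^r$. Then $R|_V$ converges too, as the connection is logarithmic with nilpotent residues. We use the notation~\eqref{period} also for the restrictions to $V$.

\begin{lem}\label{projector}
Let $V$ be a convergent summand. Let $e$ be a projector of $V$ which commutes with all $N_T$ and preserves all $\cF(t)$. Then $e$ is graded and commutes with all $T*$.
\end{lem}

\begin{proof}
The projector preserves $W$. It also preserves $R(q)\cF_0$, and hence $\cF_0$. So it is graded. The operators of the form $1+(\text{degree raising})$ act simply transitively on the filtrations opposite to $W$. The graded involution $g=2e-1$ satisfies $gRg^{-1}\cF_0=R\cF_0$, so it commutes with $R$. Now use~\eqref{R}.
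\end{proof}

\begin{dfn}\label{mirror}
A \emph{mirror} of $(Y,\Lambda)$ consists of the following data.
\begin{enumerate}
\item A framing, a convergent summand $V$, and a lattice $V_\ZZ\subset V$ which makes $(V,\cF(t))$ a polarizable integral variation of Hodge structure of weight $n$ on $(\Delta^*)^r$.
\item A smooth projective family $\pi:\frX\to M$ over a quasi-projective variety, a ball $U\subset(\Delta^*)^r$, and a holomorphic map $\mu:U\to M$. The fibres over $\mu(U)$ are required to be birational to Calabi-Yau varieties of dimension $n$.
\item An embedding of variations $V_\QQ|_U\to\mu^*R^n\pi_*\QQ$ whose image at a very general point is the transcendental part.
\end{enumerate}
A degeneration of $n$-folds is \emph{adjacent to the limit} if its middle cohomology contains $\alpha^*V_\QQ$ as a subvariation, for some holomorphic $\alpha:\Delta\to\Delta^r$ with $\alpha(\Delta^*)\subset(\Delta^*)^r$. Here any framing may be used, as Lemma~\ref{framings} will allow.
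\end{dfn}

In particular, the periods of the holomorphic volume form along $\mu$ are, up to a common factor, the components of the $J$-function $e^{2\pi i t}R(q)1$ of $Y$.

\begin{eg}\label{classical}
The usual statement of Hodge-theoretic mirror symmetry provides a map $\mu$ on all of $(\Delta^*)^r$. It identifies the quantum connection, or its ambient part, with the pullback of a subvariation of $R^n\pi_*\QQ$ containing the volume form. Passing to the transcendental part and applying Lemma~\ref{projector} gives a mirror in our sense. Every arc ending on the boundary of this polydisc is adjacent to the limit. This applies, for instance, to Batyrev's mirror pairs of threefolds, with $\Lambda$ the lattice of toric classes~\cite{Iritani}. See~\cite{GPS} for the derivation of such statements from homological mirror symmetry.
\end{eg}

The definition concerns a single cone, which may be very thin. We first spread it over the whole nef cone.

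\begin{lem}\label{framings}
Given a mirror of $(Y,\Lambda)$, condition {\rm(i)} holds with the same $V$, $V_\ZZ$ and polarization for every framing $T'_1,\dots,T'_r$, after replacing the $T'_j$ by multiples and taking a small polydisc.
\end{lem}

\begin{proof}
Put $L=\sum T_j$ and $L'=\sum T'_j$. Convergence gives $\|R_\beta|_V\|\le C^{L\cdot\beta}$ for some $C$. Since $L'$ is ample, $L\cdot\beta\le c\,L'\cdot\beta$ for some $c$ and all effective $\beta$. So $R|_V$ converges in the new coordinates. The $N_T$ are linear in $T$, so all of them are rational infinitesimal isometries of a polarization $Q$. Hence $\exp N_{mT}$ preserves $V_\ZZ$ for divisible $m$. Horizontality and the first bilinear relation are identities of power series, and they continue to hold.

It remains to prove positivity. By Schmid's theorems~\cite{Schmid}, $(V,W,\cF_0)$ is a mixed Hodge structure polarized by $N_L$. For any real ample $T$ the operator $N_T$ is a real morphism of type $(-1,-1)$ with weight filtration $W$. The Hermitian forms it defines on the primitive subspaces are therefore nondegenerate. They vary continuously on the connected ample cone, so they are positive. By~\cite[Theorem 4.66]{CKS}, the data $(N_{T'_1},\dots,N_{T'_r};\cF_0)$ form a nilpotent orbit.

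Finally, a horizontal map $\exp(\sum t_jN_j)\psi(q)$ to the compact dual, with $\psi$ holomorphic at $0$ and $(N_j;\psi(0))$ a nilpotent orbit, lands in the period domain for small $q$~\cite[Theorem 2.8]{CK}.
\end{proof}

We call these punctured polydiscs the \emph{charts}. So far they carry only Hodge structures, and we need varieties over them.

Let $\TT$ be a polarized integral variation on a smooth connected quasi-projective variety $M$. After a finite \'etale cover it has a period map $M\to\Gamma\backslash\cD$ with $\Gamma$ neat and arithmetic. The closure $\cP$ of the image is an analytic subset, by Griffiths' properness theorem~\cite{Griffiths}. By~\cite[Theorem 1.1]{BBT} it is quasi-projective, the map $M\to\cP$ is algebraic, and the algebraic structure is compatible with the $\RR_{\rm an,exp}$-definable structure of $\Gamma\backslash\cD$. Period maps on punctured polydiscs are definable after shrinking~\cite{BKT}, and definable holomorphic functions on them are meromorphic along the boundary. So a period map from a punctured polydisc which lands in $\cP$ extends meromorphically to any projective compactification of $\cP$.

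\begin{lem}\label{image}
Let $V$ come from a mirror of $(Y,\Lambda)$. Suppose that $V_\QQ|_U\cong\mu^*\TT_\QQ$ for a holomorphic map $\mu:U\to M$. Then the period map of every chart lands in $\cP$, after replacing the framing by a multiple. If $\mu(U)$ is Zariski dense in $M$, the image of every chart is Zariski dense in $\cP$.
\end{lem}

\begin{proof}
We may use the polarization of $\TT$ as the polarization of $V$. Indeed, it differs from $Q$ by a rational endomorphism that preserves $\cF(t)$ on $U$, and hence everywhere. Such endomorphisms form a number field. Monodromy acts on this field by unipotent automorphisms, and so acts trivially. The new form is thus invariant, and its positivity spreads from $U$ by continuity. The two lattices are commensurable, so $\exp N_{mT}\in\Gamma$ for divisible $m$.

The universal cover of a chart is the connected region in $\Lambda_\CC$ where all $\operatorname{Im}t_j$ are large. Two such regions overlap when the interiors of the two cones meet, and any two framings are joined by a chain of such overlaps. The condition that $\cF(t)$ lie over $\cP$ is closed and analytic, and it holds over $U$. It therefore holds on every chart. In the same way, an algebraic subset of $\cP$ containing the image of one chart contains the image of $U$.
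\end{proof}

\begin{lem}\label{realise}
Let $\frX\to M$ be a mirror of $(Y,\Lambda)$, and take any framing. There are a ball $U'\subset(\Delta^*)^{r-1}$, an integer $m>0$, and a holomorphic map $\gamma:\Delta^*\times U'\to M$, meromorphic along $0\times U'$, with the following property. The pullback of $V_\QQ$ under $(s,b)\mapsto(s^m,b)$ is a subvariation of $\gamma^*R^n\pi_*\QQ$.
\end{lem}

\begin{proof}
Replace $M$ by the smooth locus of the Zariski closure of $\mu(U)$, and shrink $U$. Let $\TT\subset R^n\pi_*\QQ$ be the transcendental subvariation. The locus where the transcendental part becomes smaller lies in a countable union of proper algebraic subsets~\cite{CDK}. It does not contain $\mu(U)$, so $\mu^*\TT=V_\QQ|_U$ and Lemma~\ref{image} applies.

Choose a locally closed $M_1\subset M$ which is finite \'etale over a dense Zariski open subset $\cP_1\subset\cP$. The map from the chart to $\cP$ is meromorphic and has Zariski dense image. The closure of the preimage of $\cP\setminus\cP_1$ is therefore a proper analytic subset of $\Delta^r$. Near a general point of the divisor $q_1=0$ this subset lies in that divisor. So some $\Delta^*\times U'$ maps to $\cP_1$. The pullback of $M_1\to\cP_1$ splits after the substitution $q_1=s^m$, and a section gives $\gamma$. It is meromorphic because $M_1\to\cP_1$ is finite.
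\end{proof}

\section{Minimal strata and fibres}

We compute the top weight quotient of the limit twice, once from the degeneration and once from the fibration.

\subsection{The residue along a minimal stratum}

\begin{lem}\label{residue}
Consider a family of degenerations of Calabi-Yau $n$-folds over $\Delta^*\times U'$, meromorphic along $0\times U'$, where $U'$ is a ball or a point. After a base change in $\Delta$, and after shrinking $U'$ about a general point, the following hold.
\begin{enumerate}
\item The degenerations have a common type $k$. It is the largest integer with $N^k\cF^n_{\lim}\neq0$, where $N$ is the monodromy logarithm on $H^n_{\lim}$.
\item There is a smooth projective family $\frD\to U'$ whose fibres are birational to the minimal strata.
\item The transcendental subvariation of $\gr^W_{n+k}H^n_{\lim}$ is isomorphic to that of $H^{n-k}(\frD_b)(-k)$, for $b\in U'$.
\end{enumerate}
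\end{lem}

\begin{proof}
Resolution and semistable reduction give a semistable model $\frW\to\Delta\times U'$ all of whose strata are smooth over $U'$. Let $\Omega$ generate the direct image of the relative dualizing sheaf. It spans $\cF^n_{\lim}$. Call a component of the central fibre \emph{essential} if $\Omega$ does not vanish along it. Call a stratum essential if every component containing it is essential.

Fix $b$ and run the minimal model program on $\frW_b\to\Delta$. The canonical class is the effective divisor of $\Omega$. So the program contracts exactly the inessential components, and it is an isomorphism away from them. It is also an isomorphism at the generic point of each stratum of the resulting dlt model. Hence those strata correspond birationally to the essential strata. Let $\frD$ be a smallest essential stratum, and let $k$ be its codimension in the central fibre. This proves (ii) and the constancy of the type.

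Write $\frW^{[l]}$ for the disjoint union of the strata of codimension $l$. The weight spectral sequence~\cite{Steenbrink} degenerates at $E_2$, and
\[
E_1^{-k,n+k}=\bigoplus_{j\ge0}H^{n-k-2j}\bigl(\frW_b^{[k+2j]}\bigr)(-k-j),
\qquad E_2^{-k,n+k}=\gr^W_{n+k}H^n_{\lim}.
\]
The residue of $\Omega$ vanishes on inessential strata and is nonzero on $\frD_b$. So $\Omega\in W_{n+k}$, and its class is represented by its residues on $\frW_b^{[k]}$. The preceding term $E_1^{-k-1,n+k}$ is a sum of groups $H^{n-k-2-2j}(-k-1-j)$, so its $\cF^n$ is zero. Consequently $\Omega$ has nonzero class of type $(n,k)$ in $\gr^W_{n+k}$. Then $N^k\Omega\ne0$, while $N^{k+1}\Omega$ has type $(n-k-1,-1)$ in Deligne's splitting and must vanish. This proves (i).

It also follows that the kernel $K$ of $d_1$ on $E_1^{-k,n+k}$ has one-dimensional $\cF^n$. Its transcendental subvariation is simple. The quotient map $K\to\gr^W_{n+k}$ and the projection $K\to H^{n-k}(\frD_b)(-k)$ are morphisms of variations, and both are nonzero on $\cF^n$. Each is therefore an isomorphism on transcendental subvariations. This proves (iii).
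\end{proof}

\subsection{The quantum cohomology of a fibre}

Let $f:Y\to S$ be a fibration, meaning a surjection with connected fibres onto a normal projective variety of dimension $0<k<n$. Suppose that $A\in\Lambda$ is the pullback of an ample class. Let $\iota:F\to Y$ be a general fibre. It is a Calabi-Yau manifold, and we put $\Lambda_F=\iota^*\Lambda$. Write $*_A$ and $R_A$ for the series obtained from $*$ and $R$ by keeping only the terms with $A\cdot\beta=0$. Write $R_F$ for the series~\eqref{R} of $(F,\Lambda_F)$.

\begin{lem}\label{fibre}
We have $A^{k+1}=0$, and the kernel of $A^k\cup$ on $H(Y)$ is the kernel of $\iota^*$. The subspace $\iota^*H(Y)$ is a summand of $H(F)$. Moreover
\[
\iota^*(T*_Aa)=\iota^*T*\iota^*a,\qquad \iota^*R_A=R_F\,\iota^*,
\]
where the right sides are evaluated at $\iota^*t$.
\end{lem}

\begin{proof}
By the global invariant cycle theorem~\cite{Deligne}, $\iota^*H^*(Y)$ is the monodromy invariant part of $H^*(F)$. It is a Hodge substructure, stable under the Lefschetz $\mathfrak{sl}_2$ of an ample class from $Y$. By the Hodge-Riemann relations the Poincar\'e pairing is nondegenerate on it, and hence on $\iota^*H(Y)$. The class $A^k$ is a positive multiple of $[F]$. Thus $A^ka=0$ exactly when $\iota^*a$ pairs to zero with $\iota^*H(Y)$, that is, when $\iota^*a=0$.

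Curves with $A\cdot\beta=0$ lie in fibres, so $\overline M_{0,3}(Y,\beta)$ maps to $S$. The normal bundle of $F$ is trivial and has no $H^1$ on a genus zero curve. The virtual class therefore restricts, over a general point of $S$, to the virtual class of maps to $F$. Hence
\[
\langle T,a,b\cup[F]\rangle^Y_\beta
=\sum_{\beta'\mapsto\beta}\langle\iota^*T,\iota^*a,\iota^*b\rangle^F_{\beta'} .
\]
So $\iota^*(T*_Aa)$ and $\iota^*T*\iota^*a$ have the same pairing with every $\iota^*b$. The second class is monodromy invariant, by deformation invariance of Gromov-Witten invariants. Both classes thus lie in $\iota^*H(Y)$, and they are equal.

Quantum multiplication is self-adjoint, so it commutes with the orthogonal projection onto $\iota^*H(Y)$. This subspace is therefore a summand. The effective classes with $A\cdot\beta=0$ form a face of the effective monoid, so $R_A$ solves~\eqref{R} for $*_A$. The recursion defining $R$ now gives the last formula.
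\end{proof}

Let $V$ come from a mirror of $(Y,\Lambda)$. Consider an arc in a chart of the form
\[
t=\frac{\log s}{2\pi i}\,A+t_0(s),\qquad t_0\text{ holomorphic at }s=0 .
\]
Its monodromy logarithm is $N_A$, and by~\eqref{period} its limit filtration is $e^{2\pi i t_0}R_A(t_0)\cF_0$, where $t_0=t_0(0)$. The top step is spanned by a vector $1+(\text{higher degree})$, on which $N_A^k$ is nonzero. Since $N_A^{k+1}=0$, the quotient of weight $n+k$ is $V/\ker N_A^k$. Lemma~\ref{fibre} gives
\begin{equation}\label{top}
\gr^{W(N_A)}_{n+k}V\,(k)=\bigl(\iota^*V,\ \cF_F(\iota^*t_0)\bigr),
\end{equation}
where $\cF_F$ is the filtration~\eqref{period} of $F$. The projector onto $V$ descends to $\iota^*H(Y)$, so $\iota^*V$ is a summand of $H(F)$. We give it the lattice $\iota^*V_\ZZ$.

\begin{thm}[``Fibrations to Degenerations'']\label{FibToDeg}
Let $\frX\to M$ be a family of Calabi-Yau manifolds which is a mirror of $(Y,\Lambda)$. Let $f:Y\to S$ be a fibration with $\dim S=k$, defined by a class $A\in\Lambda$. Then $\frX\to M$ has a family of type $k$ degenerations adjacent to the limit, whose monodromy logarithm on $V$ is a positive multiple of $N_A$. Smooth models of their minimal strata form a mirror of $(F,\Lambda_F)$.
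\end{thm}

\begin{proof}
Choose a framing in which $T_1$ is a multiple of $A$ and $T_2,\dots,T_r$ are ample. Order it so that $\iota^*T_2,\dots,\iota^*T_{r'+1}$ form a framing of $\Lambda_F$. Lemma~\ref{realise} gives a family of degenerations over $\Delta^*\times U'$. They are adjacent to the limit and have the stated monodromy. The subvariation $V$ contains $\cF^n$, so their type is $k$ by Lemma~\ref{residue}(i).

The quotient $\gr^{W(N_A)}_{n+k}V$ is a polarizable integral variation on the boundary stratum $0\times(\Delta^*)^{r-1}$~\cite{Schmid}. By~\eqref{top} its Tate twist is the pullback of the quantum connection of $F$ on $\iota^*V$. Let $V_F$ be the transcendental subvariation of this twist. By Lemma~\ref{projector} it is a summand of $H(F)$. As $V$ is a direct summand of the middle cohomology, Lemma~\ref{residue}(iii) identifies $V_F|_{U'}$ with the transcendental subvariation of $\frD\to U'$.

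Fix $q_{r'+2},\dots,q_r$ at the coordinates of a very general point of $U'$. On this slice, $q_2,\dots,q_{r'+1}$ are constant multiples of the coordinates given by the framing of $\Lambda_F$. So $V_F$ satisfies condition (i) of Definition~\ref{mirror}. The family $\frD$ is locally pulled back from the locus of smooth varieties in a Hilbert scheme. This supplies (ii) and (iii).
\end{proof}

For the converse we use the following case of the main theorem of~\cite{Abundance}: a nef $\QQ$-divisor on a projective manifold with trivial canonical class is numerically equivalent to a semiample $\QQ$-divisor.

\begin{thm}[``Degenerations to Fibrations'']\label{DegToFib}
Suppose that a mirror of $(Y,\Lambda)$ has a degeneration of type $k$ adjacent to the limit, with $0<k<n$. Let $D$ be its minimal stratum. Then $Y$ has a fibration over a $k$-dimensional base. If $F$ is the general fibre, then $T(D)$ is the transcendental part of $(\iota^*V,\cF_F(\tau))$ for some $\tau\in\Lambda_F\otimes\CC$. In particular the periods of the volume form of $D$ are given by the $J$-function of $F$ at $\tau$.
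\end{thm}

\begin{proof}
Write the arc $\alpha$ as $q_j=s^{a_j}u_j(s)$, with $a_j\ge0$ and $u_j(0)\neq0$. The class $A=\sum a_jT_j$ is nef, and the monodromy logarithm on $V$ is $N_A$. The line $\cF^n_{\lim}$ is spanned by a vector $1+(\text{higher degree})$. By Lemma~\ref{residue}(i), $k$ is the largest integer with $A^k\ne0$. A multiple of $A$ is therefore numerically the pullback of an ample class under a fibration with $k$-dimensional base. The remaining claims follow from~\eqref{top} and Lemma~\ref{residue}(iii), with $U'$ a point and $\tau=\iota^*t_0$.
\end{proof}

\subsection{Tyurin models}

The case $k=1$ can be brought into the shape considered by Tyurin. This step does not use mirror symmetry.

\begin{thm}\label{Tyurin}
After a base change, a type $1$ degeneration of strict Calabi-Yau $n$-folds, $n\ge2$, has a projective $\QQ$-factorial model $\frX\to\Delta$ with $K_\frX\sim0$ and the following properties.
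\begin{enumerate}
\item The central fibre is $Z_0+Z_1$, and $(\frX,Z_0+Z_1)$ is log canonical.
\item The intersection $D=Z_0\cap Z_1$, with its reduced structure, is a Calabi-Yau variety birational to the minimal stratum. Transversally to a general point of $D$ the family is $xy=s^m$.
\item Each $Z_j$ is normal and uniruled, $(Z_j,D)$ is plt, and $K_{Z_j}+D\sim0$.
\end{enumerate}
If $D$ is strict then $H^i(\cO_{Z_j})=0$ for $i>0$, so the components are quasi-Fano.
\end{thm}

\begin{proof}
Start with a $\QQ$-factorial dlt minimal model. The boundary of each component is a disjoint union of minimal strata. There are at most two of these, by the connectedness theorem for log Calabi-Yau pairs~\cite[Proposition 4.37]{Kollar}. So the dual complex is a circle or an interval. Its $H^1$ injects into $H^1$ of the general fibre, which is zero. Thus the components form a chain $V_0,\dots,V_m$.

Put $G=V_1+\dots+V_{m-1}$, and run a minimal model program with scaling for $K_\frX+\epsilon G\sim_\QQ\epsilon G$. As in~\cite{Fujino}, it terminates and contracts exactly $G$, because $G$ is vertical and does not support a whole fibre. The result is $\QQ$-factorial and crepant to the original pair. This gives (i).

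Both components are $\QQ$-Cartier, so $Z_0\cap Z_1$ has pure codimension two. At each of its generic points the pair is a log canonical surface germ with two reduced branches. Such a germ is toric. Its exceptional log canonical places fill an open path from $V_0$ to $V_m$ in the dual complex, and this path must be the whole open interval. Hence $D$ is irreducible, it is the centre of every log canonical place other than $Z_0$ and $Z_1$, and it is birational to the minimal stratum. The fibre is reduced and the interval has length $m$, so the germ is $xy=s^m$.

The pairs $(\frX,Z_j)$ are now plt, so the $Z_j$ are normal. The variety $D$ is a minimal log canonical centre, so it is normal too. Since $K_\frX+Z_0+Z_1$ is Cartier and trivial, the differents are integral and are supported on log canonical centres. Adjunction gives that $(Z_j,D)$ is plt with $K_{Z_j}+D\sim0$, and that $D$ is klt with $K_D\sim0$. Thus $D$ has canonical singularities. As $K_{Z_j}$ is not pseudo-effective, $Z_j$ is uniruled~\cite{BDPP}.

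The central fibre is Du Bois, so its structure sheaf has the same cohomology as that of the general fibre~\cite{KK}. We also have $H^n(\cO_{Z_j})=H^0(K_{Z_j})^*=0$. If $D$ is strict, the Mayer-Vietoris sequence of $Z_0\cup Z_1$ gives the last claim.
\end{proof}

\section{Bounding mirror pairs}

In this section a threefold is a smooth strict Calabi-Yau threefold, and $\Lambda$ is $H^2(\ZZ)$ modulo torsion. A summand contains $1$ and is stable under cup product with divisors. So by hard Lefschetz the only summand is $V=H^{\rm even}$.

\begin{dfn}
An \emph{integral mirror} of a threefold $X$ is a mirror by a family of threefolds which satisfies two further conditions.
\begin{enumerate}
\item The lattice $V_\ZZ$ is identified with $H^3(\ZZ)$ of the fibres, modulo torsion.
\item For some $\lambda\in\CC^*$, the lattices induced by $V_\ZZ$ on the graded pieces $H^{2p}(X,\CC)$ of $W$ are $\lambda(2\pi i)^pH^{2p}(X,\ZZ)$.
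\end{enumerate}
We also call any fibre $Y$ over $\mu(U)$ an integral mirror of $X$. The pair $(X,Y)$ is \emph{two-sided} if each is an integral mirror of the other.
\end{dfn}

Condition (ii) is a weak form of the usual integral mirror statement. For instance, it holds when $V_\ZZ$ is the $\widehat\Gamma$-integral structure of~\cite{Iritani} on topological $K$-theory.

\subsection{Recognising the nef cone}

The next lemma is essentially the argument by which Wilson proved the symplectic invariance of the K\"ahler cone~\cite{Wilson97}.

\begin{lem}\label{nef}
Let $X$ be a threefold that is very general in its deformation space. Let $\sigma\subset H^2(X,\RR)$ be a closed convex cone whose interior meets the ample cone. Suppose that:
\begin{enumerate}
\item every curve class with nonzero genus zero Gromov-Witten invariant is nonnegative on $\sigma$;
\item every class in the interior of $\sigma$ satisfies hard Lefschetz on $H^{\rm even}(X)$.
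\end{enumerate}
Then $\sigma\subset\Nef(X)$.
\end{lem}

\begin{proof}
If not, the boundary of the nef cone meets the interior of $\sigma$. The cubic form is nonzero there by (ii). By~\cite{Wilson92} the nef cone is locally rational polyhedral at such a point, and its facets are given by primitive birational contractions. So there is a class $T$ in the interior of $\sigma$ which lies on such a facet. Let $\eta$ generate the contracted ray. It is negative somewhere on $\sigma$. By (i), the invariants of all multiples of $\eta$ vanish.

If a divisor $E$ is contracted to a point, then $T\cup E=0$, contrary to (ii). In the other cases we use the calculations of~\cite{Wilson99}. For a small contraction, the invariants are given by the multiple cover formula applied to nonnegative integers that are not all zero. So one of the invariants is nonzero. If a divisor is contracted to a curve, the invariants all vanish only when the divisor is an elliptic quasi-ruled surface. Such a surface does not survive a general deformation of $X$. Every case is thus impossible.
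\end{proof}

\begin{rmk}
For very general threefolds the lemma removes the nefness assumption from the notion of a framing. Suppose that the periods at a large complex structure limit, in canonical coordinates, equal the quantum connection for some basis of $H^2(\QQ)$ whose open cone meets the ample cone. Then (i) holds because the expansion is holomorphic. Condition (ii) holds because the weight filtration is constant on an open monodromy cone~\cite{CK82}. So the basis is nef, and every arc ending on the boundary near that point is adjacent to the limit.
\end{rmk}

\subsection{An ample class of bounded degree}

\begin{thm}\label{Transfer}
Let $\mathfrak B$ be a bounded set of threefolds. The threefolds having an integral mirror in $\mathfrak B$ form finitely many deformation types.
\end{thm}

\begin{proof}
We first make finitely many choices that depend only on $\mathfrak B$. Its members embed by complete linear systems with finitely many Hilbert polynomials. At each of them the Hilbert scheme is smooth and submerses onto the deformation space, by unobstructedness, $H^2(\cO)=0$ and Kodaira vanishing. Take the loci of smooth threefolds in these finitely many components, and add a level three structure on $H^3$. Let $\cP$ run over the closures of the resulting period images. For each $\cP$ fix a resolution and a smooth projective compactification $\overline\cP$ of it with normal crossing boundary. The local monodromies are unipotent.

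The boundary has finitely many zero-dimensional strata. At each of them form $(\sum N_j)^3$, where the $N_j$ are the monodromy logarithms of the branches. Let $C$ bound the absolute values of the entries of these matrices in chosen integral bases.

Now let $X$ have an integral mirror $Y\in\mathfrak B$, and put $r=h^{1,1}(X)=h^{2,1}(Y)$. Near $Y$ the mirror family is pulled back from one of the chosen families. By Lemma~\ref{image} the chart maps meromorphically to the corresponding $\cP$. This variety has dimension $r$ by the local Torelli theorem. Recall that for a threefold
\begin{equation}\label{J}
R(q)1=1+\sum_{\beta\neq0}n_\beta\,\beta\,q^\beta+(\text{terms in }H^6),
\end{equation}
where $\beta$ is viewed in $H^4$ and $n_\beta$ is the genus zero Gromov-Witten invariant. In particular $t$ can be read off from the line $\cF^3(t)$. So the map to $\cP$ has $r$-dimensional image, and it lifts to a meromorphic map $\psi:\Delta^r\dashrightarrow\overline\cP$.

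Choose an ample class $\omega=\sum\omega_jT_j$ whose coordinates are positive and linearly independent over $\QQ$. A nonzero convergent power series in $q$ has a unique monomial of least $\omega$-degree. It becomes that monomial times a unit in the chart of any sufficiently narrow framing $T'_1,\dots,T'_r$ whose cone contains $\omega$. Apply this to homogeneous coordinates for $\psi$, and to the pullback of an equation of a hypersurface containing the boundary. In the new chart $\psi$ is holomorphic at the origin, and the preimage of the boundary lies in the coordinate hyperplanes.

Let $z=\psi(0)$ lie on $l$ boundary branches, with monodromy logarithms $N_1,\dots,N_l$ acting on $V$. Each $N_{T'_j}$ is a nonnegative combination of these. The $N_{T'_j}$ are linearly independent, and $l\le r$. Hence $l=r$, the point $z$ is a zero-dimensional stratum, and
\[
N_j=N_{E_j}\quad\text{for a basis }E_1,\dots,E_r\text{ of }H^2(X,\QQ).
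\]
The cone $\sigma$ spanned by the $E_j$ contains the $T'_j$.

The operator $\exp N_j$ preserves $V_\ZZ$, and $\exp N_j-1$ sends $1$ to $2\pi iE_j$ on the graded pieces of $W$. So $E_j$ is integral. Put $L=\sum E_j$. The operator $N_L^3$ factors through the top graded piece of $V_\ZZ$. It sends a generator of that piece to $\pm L^3$ times a generator of $V_\ZZ\cap H^6$, which is a primitive vector. Its matrix entries are therefore integer multiples of $L^3$, not all zero unless $L^3=0$. Thus $|L^3|\le C$.

We claim that $L$ is ample on a very general small deformation $X'$ of $X$, and we check the hypotheses of Lemma~\ref{nef}. The interior of $\sigma$ contains the ample class $\sum T'_j$. The weight filtration is constant on the interior of $\sigma$~\cite{CK82}, which gives (ii).

For (i), let $z_1,\dots,z_r$ be coordinates at $z$ that define the branches. By the nilpotent orbit theorem, $\cF^3$ is spanned near $z$ by
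\[
\exp\Bigl(\sum(\log z_j)E_j\Bigr)\bigl(1+g(z)+\cdots\bigr),\qquad g=\sum g_jE_j,
\]
where the second factor is holomorphic and the omitted terms lie in $H^4\oplus H^6$. We may normalise its $H^0$ component to be $1$, because pulling back by $\psi$ and comparing with~\eqref{period} shows that this component is nonzero at $z$. In the coordinates $w_j=z_je^{g_j}$ the generator becomes
\[
\exp\Bigl(\sum(\log w_j)E_j\Bigr)\bigl(1+h(w)\bigr),
\]
with $h$ holomorphic and valued in $H^4\oplus H^6$.

Pull this back by $\psi$ and compare with~\eqref{J}. The $H^2$ components give $w_j=q^{\beta_j}$, where $(\beta_j)$ is the basis dual to $(E_j)$. The $H^4$ components then show that $\sum n_\beta\beta q^\beta$ is a power series in the $q^{\beta_j}$. So every $\beta$ with $n_\beta\ne0$ is nonnegative on $\sigma$, which is (i).

Therefore $\sigma\subset\Nef(X')$, and its interior point $L$ is ample with $L^3\le C$. Polarized threefolds with trivial canonical class and bounded degree form a bounded family~\cite{KM}. This proves the theorem.
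\end{proof}

\begin{cor}\label{Finite}
The threefolds with a fibred integral mirror form finitely many deformation types. Up to deformation there are finitely many two-sided integral mirror pairs $(X,Y)$ in which one member is fibred, or has a degeneration of type $1$ or $2$ adjacent to the limit.
\end{cor}

\begin{proof}
Fibred Calabi-Yau threefolds are bounded~\cite[Corollary 1.2]{EFGMS}, so the first claim follows from Theorem~\ref{Transfer}. If one member of a pair has a degeneration of the stated kind, then the other is fibred by Theorem~\ref{DegToFib}. So in every case one member is fibred, and is therefore bounded. The first claim applies to the other member.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BBT} B.~Bakker, Y.~Brunebarbe and J.~Tsimerman. o-minimal GAGA and a conjecture of Griffiths. \emph{Invent. Math.} 232 (2023).

\bibitem{BFMT} B.~Bakker, S.~Filipazzi, M.~Mauri and J.~Tsimerman. Baily-Borel compactifications of period images and the b-semiampleness conjecture of Prokhorov and Shokurov. Preprint, 2025.

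\bibitem{BKT} B.~Bakker, B.~Klingler and J.~Tsimerman. Tame topology of arithmetic quotients and algebraicity of Hodge loci. \emph{J. Amer. Math. Soc.} 33 (2020).

\bibitem{BD} L.~J.~Barrott and C.~F.~Doran. Towards the Doran-Harder-Thompson conjecture via the Gross-Siebert program. Preprint, 2021.

\bibitem{BDPP} S.~Boucksom, J.-P.~Demailly, M.~P\u aun and T.~Peternell. The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension. \emph{J. Algebraic Geom.} 22 (2013).

\bibitem{CDK} E.~Cattani, P.~Deligne and A.~Kaplan. On the locus of Hodge classes. \emph{J. Amer. Math. Soc.} 8 (1995).

\bibitem{CK82} E.~Cattani and A.~Kaplan. Polarized mixed Hodge structures and the local monodromy of a variation of Hodge structure. \emph{Invent. Math.} 67 (1982).

\bibitem{CK} E.~Cattani and A.~Kaplan. Degenerating variations of Hodge structure. \emph{Ast\'erisque} 179--180 (1989).

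\bibitem{CKS} E.~Cattani, A.~Kaplan and W.~Schmid. Degeneration of Hodge structures. \emph{Ann. of Math.} 123 (1986).

\bibitem{CGV} P.~Corvilain, T.~Grimm and I.~Valenzuela. The swampland distance conjecture for K\"ahler moduli. \emph{J. High Energy Phys.} (2019).

\bibitem{Deligne} P.~Deligne. Th\'eorie de Hodge II. \emph{Publ. Math. IH\'ES} 40 (1971).

\bibitem{DHT} C.~F.~Doran, A.~Harder and A.~Thompson. Mirror symmetry, Tyurin degenerations and fibrations on Calabi-Yau manifolds. In \emph{String-Math 2015}, AMS, 2017.

\bibitem{DKY} C.~F.~Doran, J.~Kostiuk and F.~You. The Doran-Harder-Thompson conjecture for toric complete intersections. \emph{Adv. Math.} 415 (2023).

\bibitem{DT} C.~F.~Doran and A.~Thompson. The mirror Clemens-Schmid sequence. \emph{Eur. J. Math.} 10 (2024).

\bibitem{EFGMS} P.~Engel, S.~Filipazzi, F.~Greer, M.~Mauri and R.~Svaldi. Boundedness of some fibered $K$-trivial varieties. arXiv:2507.00973.

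\bibitem{Fujino} O.~Fujino. Semi-stable minimal model program for varieties with trivial canonical divisor. \emph{Proc. Japan Acad.} 87 (2011). For a disc as base, see also: Minimal model program for projective morphisms between complex analytic spaces. Preprint, 2022.

\bibitem{GPS} S.~Ganatra, T.~Perutz and N.~Sheridan. Mirror symmetry: from categories to curve counts. arXiv:1510.03839.

\bibitem{Griffiths} P.~Griffiths. Periods of integrals on algebraic manifolds III. \emph{Publ. Math. IH\'ES} 38 (1970).

\bibitem{Iritani} H.~Iritani. Quantum cohomology and periods. \emph{Ann. Inst. Fourier} 61 (2011).

\bibitem{Kanazawa} A.~Kanazawa. Doran-Harder-Thompson conjecture via SYZ mirror symmetry: elliptic curves. \emph{SIGMA} 13 (2017).

\bibitem{Kollar} J.~Koll\'ar. \emph{Singularities of the minimal model program}. Cambridge University Press, 2013.

\bibitem{KK} J.~Koll\'ar and S.~Kov\'acs. Log canonical singularities are Du Bois. \emph{J. Amer. Math. Soc.} 23 (2010).

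\bibitem{KLSV} J.~Koll\'ar, R.~Laza, G.~Sacc\`a and C.~Voisin. Remarks on degenerations of hyper-K\"ahler manifolds. \emph{Ann. Inst. Fourier} 68 (2018).

\bibitem{KM} J.~Koll\'ar and T.~Matsusaka. Riemann-Roch type inequalities. \emph{Amer. J. Math.} 105 (1983).

\bibitem{LLW} S.-J.~Lee, W.~Lerche and T.~Weigand. Emergent strings from infinite distance limits. \emph{J. High Energy Phys.} (2022).

\bibitem{Morrison} D.~R.~Morrison. Compactifications of moduli spaces inspired by mirror symmetry. \emph{Ast\'erisque} 218 (1993).

\bibitem{Abundance} OpenAI. Numerical semiampleness of nef adjoint divisors. Preprint, October 2026, github.com/openai/math.

\bibitem{Schmid} W.~Schmid. Variation of Hodge structure: the singularities of the period mapping. \emph{Invent. Math.} 22 (1973).

\bibitem{Steenbrink} J.~Steenbrink. Limits of Hodge structures. \emph{Invent. Math.} 31 (1976).

\bibitem{Tyurin} A.~N.~Tyurin. Fano versus Calabi-Yau. In \emph{The Fano Conference}, Turin, 2004.

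\bibitem{Wilson92} P.~M.~H.~Wilson. The K\"ahler cone on Calabi-Yau threefolds. \emph{Invent. Math.} 107 (1992); erratum, 114 (1993).

\bibitem{Wilson97} P.~M.~H.~Wilson. Symplectic deformations of Calabi-Yau threefolds. \emph{J. Differential Geom.} 45 (1997).

\bibitem{Wilson99} P.~M.~H.~Wilson. Flops, Type III contractions and Gromov-Witten invariants on Calabi-Yau threefolds. arXiv:alg-geom/9707008.

\end{thebibliography}

\end{document}
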